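\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assums}[theo]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sP}{\mathscr{P}}
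\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}

\title[Energy integrals and the Kreiss condition]{Linear Hyperbolic Boundary Value Problems:\\ Energy integrals and the Kreiss condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider hyperbolic equations and systems with constant coefficients in a half-space with noncharacteristic boundary. A question going back to Godunov's seminar asks whether a uniformly stable boundary condition becomes dissipative for some symmetric hyperbolic system satisfied by the derivatives of the solution. We characterize the problems that can be made strictly dissipative in this way. For operators of constant multiplicity, the only obstruction is a matrix inequality for the reflection of evanescent waves. It disappears if these waves belong to a single pair of semisimple eigenvalues, and for the Dirichlet problem of every strictly hyperbolic equation. In general the answer is negative: we exhibit a real, symmetric, strictly hyperbolic system and an open set of uniformly stable boundary conditions that admit no dissipative symmetrizer of any order.
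\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the energy method for hyperbolic equations and systems in a half-space. We want to know how far it reaches if one may differentiate the equations any number of times before integrating by parts.

There are two classical routes to well-posedness. The first, due to Friedrichs~\cite{Fri58} and to Lax and Phillips~\cite{LaxPhi60}, applies to symmetric systems whose boundary values lie in a subspace on which the energy flux has a sign. The second, due to Kreiss~\cite{Kre70} and Sakamoto~\cite{Sak70}, works on the Fourier--Laplace side and only requires the \emph{uniform Kreiss--Lopatinskii condition}; see~\cite{BenSer07} for both theories. Strictly dissipative boundary conditions satisfy this condition. The converse fails if one insists on the obvious energy.

The obvious energy is, however, not the only one. The vector $W$ of the derivatives of order $p$ of a solution satisfies many systems of the form
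\[
\bQ_0\,\partial_t W+\sum_{j=1}^{d-1}\bQ_j\,\partial_{y_j}W+\bT\,\partial_x W=0,\qquad x>0,
\]
with constant Hermitian coefficients, and the choice widens as $p$ grows. One is thus led to the following question.
\begin{quote}
\emph{If the uniform Kreiss--Lopatinskii condition holds, is there such a system with $\bQ_0$ positive definite and with $\bT$ negative on the boundary values allowed by the boundary condition?}
\end{quote}

Reducing a given boundary value problem to dissipative form was one of the two main problems of Godunov's seminar on hyperbolic equations in the 1970s, see the survey~\cite{Gor20}. The other was to symmetrize the equation alone~\cite{GodKos80}. Dissipative reductions were found by Gordienko~\cite{Gor81} and Malyshev~\cite{Mal83} for second order equations with first order boundary conditions, by Marchuk~\cite{Mar80} for the vector wave equation, and by Blokhin and his collaborators for shock waves, see~\cite{BloTra02}. Trakhinin~\cite{Tra06} formalized the technique through the notion of a (strictly) dissipative $p$-symmetrizer, derived nonlinear existence theorems from it, and pointed out that there is no general procedure for constructing one. All these constructions are explicit and adapted to the equation at hand. As far as we know, neither a general existence criterion nor a counterexample covering all orders $p$ has been available.

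Our starting point is the approach of Kramar Fijav\v{z}, Mugnolo, and Nicaise~\cite{KMN21} to one-dimensional systems on networks. After a first order reduction they treat the Friedrichs symmetrizer as a parameter, and they decide dissipativity by linear algebra: the subspace $Y$ of admissible boundary values has to lie in the nonpositive isotropic cone of a boundary form $T$. At a fixed tangential frequency a half-space problem is one-dimensional, so the same test can be applied there. We apply it at every \emph{complex} frequency and show that the resulting forms can be assembled into a single differential symmetrizer. It then remains to find out which forms $T$ are available at each frequency. There is much freedom, except at real frequencies, where the decaying and the growing waves are forced to span totally isotropic subspaces.

This leads to an answer to the above question. Theorem~\ref{thm:general} characterizes, with no assumption on multiplicities, the problems that have a strictly dissipative symmetrizer of some order. For operators of constant multiplicity, Theorem~\ref{thm:main} turns this into the uniform Kreiss--Lopatinskii condition plus one inequality for the reflection matrix of the evanescent waves. The inequality is automatic for wave equations, for the Euler equations, and for all systems of size at most three, whatever the space dimension and the order of the boundary operators. It also holds for the Dirichlet problem of every strictly hyperbolic equation. In general it can fail: Theorem~\ref{thm:counter} provides an open set of uniformly stable boundary conditions for which no symmetrizer is dissipative, even in the nonstrict sense.

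As a by-product, every system of constant multiplicity becomes symmetric hyperbolic after finitely many differentiations (Corollary~\ref{cor:cauchy}). For scalar equations this is close to a theorem of Kummer on determinantal representations~\cite{Kum17}. We do not discuss variable coefficients or characteristic boundaries, and we obtain no bound on the order $p$.

The article is organized as follows. Section~\ref{sec:setting} contains our assumptions and the definition of a symmetrizer. In Section~\ref{sec:param} we describe the energy integrals through their symbols and prove the general criterion, which is made explicit in Section~\ref{sec:evan}. Applications and counterexamples are collected in Section~\ref{sec:examples}. Two tools are borrowed: Kreiss' treatment of glancing modes, together with M\'etivier's block structure theorem~\cite{Met00}, and Quillen's positivity theorem~\cite{Qui68,CatDAn97}. The versions we need are proved in the appendices.

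\section{General setting and first examples}\label{sec:setting}

Let $d\ge2$. We denote the normal variable by $x$ and the tangential variables by $y=(y_0,\dots,y_{d-1})$, where $y_0=t$ is time. We put $D:=-i\partial_y$ and write $\zeta=(\zeta_0,\dots,\zeta_{d-1})=(\tau,\eta)$ for the dual variable. For a square matrix $Z$ we set $Z[v]:=Zv\cdot\bar v$ and $\Im Z:=(Z-Z^*)/2i$. We consider the problem
\begin{equation}\label{eq:bvp}
\partial_x u=iG(D)u\quad\hbox{for }x>0,\qquad B(D)u=0\quad\hbox{for }x=0,
\end{equation}
where $u$ takes values in $\C^n$ and $G,B$ are matrices of polynomials.

\begin{assums}\label{ass:basic}
The following holds throughout.
\begin{enumerate}[(1)]
\item There are integers $m_k,b_l\ge0$ such that $G_{jk}$ is homogeneous of degree $1+m_j-m_k$ and $B_{lk}$ is homogeneous of degree $b_l-m_k$. Entries of negative degree are zero.
\item The system is \emph{hyperbolic}: $P(\zeta,\xi):=\det(\xi-G(\zeta))$ does not vanish if $(\eta,\xi)$ is real and $\tau$ is not.
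\end{enumerate}
\end{assums}

With $Y(\zeta):=\ker B(\zeta)$ and $\Omega_\omega:=\diag(\omega^{m_k})$ we have
\begin{equation}\label{eq:homog}
G(\omega\zeta)=\omega\,\Omega_\omega G(\zeta)\Omega_\omega^{-1},\qquad Y(\omega\zeta)=\Omega_\omega Y(\zeta),\qquad \omega\in\C\setminus\{0\}.
\end{equation}
In particular $P$ is homogeneous of degree $n$. Its coefficients are real: $P/P(1,0,0)$ is monic in $\tau$ with real roots for real $(\eta,\xi)$, and $P$ is monic in $\xi$. Let
\[
\Xi:=\{(\tau,\eta)\in\C\times\R^{d-1}:\ \gamma:=-\Im\tau\ge0\}\setminus\{0\}.
\]
If $\zeta\in\Xi$ and $\gamma>0$, then $G(\zeta)$ has no real eigenvalue. The \emph{stable subspace} $\bE(\zeta)$ is the spectral subspace of $G(\zeta)$ for the upper half-plane. Its dimension $n_+$ does not depend on $\zeta$.

\begin{exa}\label{exa:first}
A first order system $\partial_tu+\sum_{j=1}^{d-1}A_j\partial_{y_j}u+A_d\partial_xu=0$ with $A_d$ invertible has the form~\eqref{eq:bvp} with all $m_k=0$ and $G(\zeta)=-A_d^{-1}(\tau+\sum_j\eta_jA_j)$.
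\end{exa}

\begin{exa}\label{exa:scalar}
For a homogeneous scalar equation $P(D,D_x)w=0$ of order $n$, monic in $D_x=-i\partial_x$, we take $u_k=D_x^{k-1}w$ and $m_k=k-1$. Then $G(\zeta)$ is the companion matrix of $P(\zeta,\cdot)$. Systems of higher order are treated likewise.
\end{exa}

For $p\ge\max_km_k$ we introduce the vector
\[
W=V_p(D)u:=(D^\alpha u_k)_{1\le k\le n,\ |\alpha|=p-m_k}.
\]
Nothing is lost by omitting normal derivatives, since the equation expresses them through tangential ones. The differentiated boundary conditions $D^\beta(B(D)u)_l=0$, $|\beta|=p-b_l$, are linear equations for $W$. We denote their solution space by $\bY_p$.

\begin{defi}\label{def:symm}
Constant Hermitian matrices $\bQ_0,\dots,\bQ_{d-1},\bT$ form an \emph{energy integral of order $p$} if
\begin{equation}\label{eq:energy}
\sum_{j=0}^{d-1}\partial_{y_j}\big(\bQ_j[W]\big)+\partial_x\big(\bT[W]\big)=0
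\end{equation}
for all smooth solutions of $\partial_xu=iG(D)u$. An energy integral is a \emph{symmetrizer} if $\bQ_0$ is positive definite. A symmetrizer is \emph{dissipative} if $\bT$ is nonpositive on $\bY_p$, and \emph{strictly dissipative} if $\bT$ is negative definite on $\bY_p$.
\end{defi}

This is in essence the notion of $p$-symmetrizer from~\cite{Tra06}. For rapidly decaying solutions of~\eqref{eq:bvp}, integration of~\eqref{eq:energy} gives
\[
\frac{d}{dt}\int_{x>0}\bQ_0[W]=\int_{x=0}\bT[W].
\]
A strictly dissipative symmetrizer thus controls both $W(t)$ and the trace of $W$ in $L^2$.

\section{Parametrization of the energy integrals: the general case}\label{sec:param}

\subsection{Symbols}
The \emph{symbol} of a Hermitian matrix $\bQ$ acting on the vectors $W$ is the $n\times n$ matrix $Q(\zeta):=V_p(\zeta)^*\bQ V_p(\zeta)$, $\zeta\in\C^d$. Its entry $Q_{jk}$ is a polynomial of bidegree $(p-m_k,p-m_j)$ in $(\zeta,\bar\zeta)$, and $\bQ$ is the matrix of all the coefficients.

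\begin{lemma}\label{lem:symbol}
For Hermitian matrices $\bQ_j,\bT$ with symbols $Q_j,T$ the following are equivalent.
\begin{enumerate}[(a)]
\item They form an energy integral.
\item On $\C^d$ one has
\begin{equation}\label{eq:symbol}
\sum_{j=0}^{d-1}\zeta_jQ_j+TG=0.
\end{equation}
\item $\sum_j\bQ_j\partial_{y_j}W+\bT\partial_xW=0$ for all smooth solutions of $\partial_xu=iG(D)u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the left-hand side of~\eqref{eq:symbol}. Inserting $u=e^{i\zeta\cdot y}e^{ixG(\zeta)}v$ in~\eqref{eq:energy} gives $\Im Z(\zeta)=0$ for all $\zeta$. Since $Z(i\zeta)=i\Omega_iZ(\zeta)\Omega_i^*$, we see that (a) implies (b). Next, the expression in (c) equals $iM(D)u$ with $M=\sum_j\zeta_j\bQ_jV_p+\bT V_pG$, and $Z=V_p^*M$. The monomials in $\bar\zeta$ are linearly independent over $\C[\zeta]$, so $Z=0$ forces $M=0$. Finally, (a) follows from (c) upon multiplying by $\bar W$ and taking real parts.
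\end{proof}

For real $\zeta$ we call an eigenvector of $G(\zeta)$ with real eigenvalue a \emph{propagating mode}.

\begin{lemma}\label{lem:signs}
Let $Q_j,T$ be the symbols of an energy integral.
\begin{enumerate}[(1)]
\item If it is a symmetrizer, $\zeta\in\Xi$, and $\gamma>0$, then $T(\zeta)$ is positive definite on $\bE(\zeta)$.
\item If $\zeta$ is real, then $TG$ is Hermitian at $\zeta$, and $Q_0[v]=-\Re\,(T\partial_\tau G)[v]$ for every propagating mode $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\eta$, the imaginary part of~\eqref{eq:symbol} reads $\gamma Q_0=\Im(TG)$. Hence
\[
\frac{d}{dx}T[e^{ixG}v]=-2\gamma\,Q_0[e^{ixG}v],
\]
and (1) follows by integration over $(0,\infty)$. At $\gamma=0$ we get $\Im(TG)=0$. Differentiating with respect to $\gamma$ we also get $Q_0=\Im(\partial_\gamma T\,G-iT\partial_\tau G)$ there. As $\partial_\gamma T$ is Hermitian, the first term contributes nothing on a propagating mode.
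\end{proof}

In order to handle all orders at once, we restrict symbols to the unit sphere $\Sp$ of $\C^d$. For $\ell\in\mathbb Z$, let $\sP_\ell$ be the space of $n\times n$ matrix functions $Z$ on $\Sp$ that are polynomial in $(\zeta,\bar\zeta)$ and satisfy
\[
Z(\omega\zeta)=\omega^\ell\,\Omega_\omega Z(\zeta)\Omega_\omega^*\qquad\hbox{for }|\omega|=1.
\]
Then $\sP_\ell\sP_{\ell'}\subset\sP_{\ell+\ell'}$, $\sP_\ell^*=\sP_{-\ell}$, and $G,\zeta_jI\in\sP_1$. Let $\sH$ be the set of Hermitian elements of $\sP_0$. By averaging over $\omega$ and multiplying monomials by powers of $|\zeta|^2$, one sees that each element of $\sH$ is, for every large $p$, the restriction of a unique symbol of order $p$.

We denote by $\sC$ the set of tuples $(Q_0,\dots,Q_{d-1},T)$ in $\sH$ that satisfy~\eqref{eq:symbol} on $\Sp$. By homogeneity and Lemma~\ref{lem:symbol}, each of them defines an energy integral of every large order. The set $\sC$ is a real vector space. It is stable under multiplication by real polynomials in $(\zeta,\bar\zeta)$ that are \emph{invariant}, i.e., unchanged under $\zeta\mapsto\omega\zeta$ for $|\omega|=1$.

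\begin{defi}
A Hermitian matrix is a \emph{conserved form} at $\zeta^0\in\R^d\setminus\{0\}$ if it is the value at $\zeta^0$ of a smooth Hermitian matrix function $T$, defined near $\zeta^0$ in $\R^d$, such that $TG=G^*T$.
\end{defi}

The next lemma supplies all the energy integrals we need. We put $\delta_{ab}:=\Im(\zeta_a\bar\zeta_b)$. These are invariant polynomials.

\begin{lemma}\label{lem:supply}
Let $\zeta^0=(\tau^0,\eta^0)\in\Sp$.
\begin{enumerate}[(1)]
\item If $\delta_{ab}(\zeta^0)\ne0$ for some $a,b\ge1$, then some element of $\sC$ satisfies $Q_0=I$ and $T=-I$ at $\zeta^0$.
\item If $\zeta^0\in\Xi$, $\eta^0\ne0$, and $X$ is a Hermitian matrix, then some element of $\sC$ satisfies $Q_0=\Im(XG)$ and $T=\gamma X$ at $\zeta^0$.
\item If $\zeta^0$ is real, then every conserved form at $\zeta^0$ equals $T(\zeta^0)$ for some element of $\sC$.
\end{enumerate}
\end{lemma}

\begin{proof}
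For $Z\in\sP_1$ we have $\Im(\bar\zeta_jZ)\in\sH$ and
\begin{equation}\label{eq:koszul}
\delta_{ab}Z=\zeta_a\Im(\bar\zeta_bZ)-\zeta_b\Im(\bar\zeta_aZ).
\end{equation}
Below, all components that are not listed are zero.

(1) Let $Z:=\tau I-G$. By~\eqref{eq:koszul},
\[
Q_0=\delta_{ab}I,\quad T=-\delta_{ab}I,\quad Q_a=-\Im(\bar\zeta_bZ),\quad Q_b=\Im(\bar\zeta_aZ)
\]
is an element of $\sC$. Divide it by $\delta_{ab}(\zeta^0)$.

(2) With $L(\zeta):=\diag\big((\zeta\cdot\overline{\zeta^0})^{p-m_k}\big)$, the function $\tilde X:=L^*XL$ belongs to $\sH$ and equals $X$ at $\zeta^0$. Choose $b\ge1$ with $\zeta^0_b\neq0$. By~\eqref{eq:koszul},
\[
T=\delta_{0b}\tilde X,\quad Q_0=-\Im(\bar\zeta_b\tilde XG),\quad Q_b=\Im(\bar\zeta_0\tilde XG)
\]
is an element of $\sC$. Divide it by the real number $-\zeta_b^0$.

(3) The equation $TG=G^*T$ on $\R^d$ is a homogeneous linear system, with coefficients in $\R[\zeta]$, for the $n^2$ real coordinates of $T$. The Taylor series at $\zeta^0$ of a smooth solution solves it in $\R[[\zeta-\zeta^0]]$. This ring is flat over $\R[\zeta]$, so every formal solution is a finite combination, with formal coefficients, of polynomial solutions~\cite[Theorems~7.6 and~8.8]{Mat86}. The given form is therefore the value at $\zeta^0$ of a polynomial solution.

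Split this solution into parts $T^{(q)}$ whose $(j,k)$ entries are homogeneous of degree $q-m_j-m_k$. Each part is again a Hermitian solution. For large $p$, so is $\sum_q(\zeta\cdot\zeta^0)^{2p-q}T^{(q)}$, and it has the same value at $\zeta^0$. In each monomial of its $(j,k)$ entry we replace $p-m_j$ factors by their conjugates, and then we take the Hermitian part. This changes nothing on $\R^d$. We obtain $T\in\sH$ with the prescribed value at $\zeta^0$ such that $Z:=TG\in\sP_1$ is Hermitian at all real points.

It remains to write $Z=\sum_j\zeta_jH_j$ with $H_j\in\sH$, for then we can take $Q_j=-H_j$. The function
\[
Z':=Z-\sum_j\zeta_j\,\tfrac12(\bar\zeta_jZ+\zeta_jZ^*)\in\sP_1
\]
vanishes at the real points of $\Sp$. Write an entry of $Z'$ as a bihomogeneous polynomial $\sum c_{\alpha\beta}\zeta^\alpha\bar\zeta^\beta$. Then $\sum_{\alpha+\beta=\kappa}c_{\alpha\beta}=0$ for each multi-index $\kappa$. Two monomials with the same bidegree and the same $\alpha+\beta$ are connected by exchanges $\zeta_a\bar\zeta_b\mapsto\zeta_b\bar\zeta_a$. Hence $Z'=\sum_{a,b}\delta_{ab}Z_{ab}$ with $Z_{ab}\in\sP_1$, and~\eqref{eq:koszul} completes the proof.
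\end{proof}

\subsection{From single frequencies to a symmetrizer}
We can now state our general criterion.

\begin{theo}\label{thm:general}
Problem~\eqref{eq:bvp} has a strictly dissipative symmetrizer of some order if and only if the following two conditions hold.
\begin{enumerate}[(i)]
\item $Y(\zeta)\cap\bE(\zeta)=\{0\}$ for all $\zeta\in\Xi$ with $\gamma>0$.
\item At each $\zeta\in\R^d\setminus\{0\}$ there is a conserved form $T$ that is negative definite on $Y(\zeta)$ and satisfies
\begin{equation}\label{eq:sign}
\Re\,\big(T\partial_\tau G(\zeta)\big)[v]<0\qquad\hbox{for all propagating modes }v.
\end{equation}
\end{enumerate}
In this case there is one of every sufficiently large order.
\end{theo}

\begin{proof}
For $\zeta\ne0$ the matrix $V_p(\zeta)$ is injective and maps $Y(\zeta)$ into $\bY_p$. Hence the symbols of a strictly dissipative symmetrizer satisfy
\begin{equation}\label{eq:good}
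Q_0(\zeta)>0\qquad\hbox{and}\qquad T(\zeta)<0\ \hbox{ on }Y(\zeta).
\end{equation}
Conditions (i) and (ii) now follow from Lemma~\ref{lem:signs}.

Conversely, assume (i) and (ii). We first show that for each $\zeta\in\Sp$ some element of $\sC$ satisfies~\eqref{eq:good} at that point. By~\eqref{eq:homog} we may multiply $\zeta$ by any unimodular number. If $\delta_{ab}(\zeta)\neq0$ for some $a,b\ge1$, we use Lemma~\ref{lem:supply}(1). Otherwise $\eta$ is a complex multiple of a real vector, and three cases remain.

\emph{Case 1: $\eta\ne0$ is real and $\gamma>0$.} Decompose $v=v_++v_-$ along the spectral subspaces of $G=G(\zeta)$ for the upper and the lower half-plane, and set
\[
X[v]:=\eps\int_0^\infty|e^{ixG}v_+|^2\,dx-\int_{-\infty}^0|e^{ixG}v_-|^2\,dx.
\]
Then $2\Im(XG)[v]=\eps|v_+|^2+|v_-|^2$. By (i), $v\mapsto v_-$ is injective on $Y(\zeta)$, so $X<0$ on $Y(\zeta)$ for small $\eps>0$. Now apply Lemma~\ref{lem:supply}(2).

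\emph{Case 2: $\zeta$ is real and $\eta\ne0$.} By (ii), Lemma~\ref{lem:supply}(3), and Lemma~\ref{lem:signs}(2), some element of $\sC$ satisfies $T(\zeta)<0$ on $Y(\zeta)$ and $Q_0(\zeta)[v]>0$ for all propagating modes. By Lemma~\ref{lem:inertia} there is a Hermitian $X$ with $Q_0+\Im(XG)>0$ at $\zeta$. We add the element given by Lemma~\ref{lem:supply}(2). Since $\gamma=0$, this does not change $T(\zeta)$.

\emph{Case 3: $\zeta=(1,0)$.} We choose an element of $\sC$ as at the beginning of Case~2. By hyperbolicity and homogeneity, all eigenvalues of $G=G(1,0)$ are real. By~\eqref{eq:symbol} we have $Q_0=-TG$ at this point, so $Q_0G$ is Hermitian. An eigenvector of the form $v=(G-\xi)v'$ with eigenvalue $\xi$ would satisfy $Q_0[v]=0$, which is excluded. Thus $G$ is diagonalizable. Its eigenspaces are $Q_0$-orthogonal and $Q_0$ is positive definite on each of them. Hence $Q_0(\zeta)>0$.

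We now glue these elements. Note that $B^*B\in\sH$, and that $T(\zeta)<0$ on $Y(\zeta)$ if and only if $cB^*B-T>0$ at $\zeta$ for all large $c$. By compactness there are a constant $c$, a finite cover of $\Sp$ by invariant open sets $O_\nu$, and elements $(Q^\nu_j,T^\nu)$ of $\sC$ with $Q_0^\nu>0$ and $cB^*B-T^\nu>0$ on $O_\nu$. Let $(\chi_\nu)$ be a continuous invariant partition of unity subordinate to this cover. Then
\[
\sum_\nu\chi_\nu Q_0^\nu>0\qquad\hbox{and}\qquad cB^*B-\sum_\nu\chi_\nu T^\nu>0\qquad\hbox{on }\Sp.
\]
By the Weierstrass approximation theorem and averaging, each $\chi_\nu$ is a uniform limit of real invariant polynomials. We thus find one element of $\sC$ with $Q_0>0$ and $cB^*B-T>0$ on all of $\Sp$.

By Lemma~\ref{lem:quillen}, the coefficient matrices of order $p$ of these two functions are positive definite for all large $p$. The symbol of order $p$ that represents $B^*B$ is
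\[
\sum_l\sum_{|\beta|=p-b_l}\frac{|\beta|!}{\beta!}\,(\zeta^\beta B_l)^*(\zeta^\beta B_l),
\]
where $B_l$ is the $l$-th row of $B$. Its coefficient matrix vanishes on $\bY_p$. Therefore $\bQ_0>0$, and $\bT<0$ on $\bY_p$.
\end{proof}

\begin{rem}
For fixed $p$, the identity~\eqref{eq:symbol} is a finite linear system for $\bQ_j,\bT$, and the remaining requirements are linear matrix inequalities. Solving these semidefinite feasibility problems for increasing $p$ is therefore a general procedure for constructing a strictly dissipative symmetrizer. It terminates precisely when (i) and (ii) hold.
\end{rem}

\section{Strict dissipativity and evanescent waves}\label{sec:evan}

We next compare Theorem~\ref{thm:general} with the condition of Kreiss in its classical setting.

\begin{assums}\label{ass:cm}
In this section we also assume the following.
\begin{enumerate}[(1)]
\item For real $(\eta,\xi)\ne0$, the roots $\tau$ of $P(\tau,\eta,\xi)$ have constant multiplicities, and the multiplicity of each root equals $\dim\ker(\xi-G(\tau,\eta))$.
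\item $\dim Y(\zeta)\ge n-n_+$ for all $\zeta\in\Xi$.
\end{enumerate}
\end{assums}

The first condition holds for all strictly hyperbolic equations and systems. In Example~\ref{exa:first} it says that the characteristic speeds are semisimple and of constant multiplicity. The second condition holds whenever $B$ has $n_+$ rows.

For real $\zeta\ne0$ we write
\[
\C^n=\bH\oplus\bD\oplus\bG,
\]
where the three summands are the spectral subspaces of $G(\zeta)$ for the real axis, the upper half-plane, and the lower half-plane. Thus $\bD$ and $\bG$ consist of the decaying and the growing \emph{evanescent waves}. If $T$ and $TG(\zeta)$ are Hermitian, then
\begin{equation}\label{eq:orth}
\hbox{the generalized eigenspaces for $\xi$ and $\xi'$ are $T$-orthogonal unless $\xi'=\bar\xi$.}
\end{equation}
Indeed, $T(G-\xi)^n=((G-\bar\xi)^n)^*T$, and $G-\bar\xi$ is invertible on the second of these spaces. In particular, $\bD$ and $\bG$ are totally isotropic and $T$-orthogonal to $\bH$ for \emph{every} conserved form $T$. On $\bH$, by contrast, there is all the freedom one could wish for. This is the content of the next lemma, which is proved in Appendix~\ref{app:block}.

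\begin{lemma}\label{lem:kreiss}
Under Assumption~\ref{ass:cm}(1), $\bE$ extends continuously to $\Xi$. For each real $\zeta\ne0$ there is a decomposition $\bH=\bH_+\oplus\bH_-$ with the following properties.
\begin{enumerate}[(1)]
\item $\bE(\zeta)=\bH_+\oplus\bD$ and $\bE(-\zeta)=\Omega_{-1}(\bH_+\oplus\bG)$.
\item For each conserved form $T$ at $\zeta$ and each $\eps>0$ there is a conserved form $T_\eps$ at $\zeta$ that satisfies~\eqref{eq:sign} and
\[
T_\eps[h_++h_-+e]\le T[e]+\eps|h_+|^2-\eps^{-1}|h_-|^2,\qquad h_\pm\in\bH_\pm,\ e\in\bD\oplus\bG.
\]
\end{enumerate}
\end{lemma}

\begin{cor}\label{cor:cauchy}
Every system satisfying Assumption~\ref{ass:cm}(1) has a symmetrizer of some order.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:general} with $B=I$, using Lemma~\ref{lem:kreiss}(2) with $T=0$.
\end{proof}

The \emph{uniform Kreiss--Lopatinskii condition} is
\begin{equation}\tag{UKL}\label{eq:ukl}
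\C^n=Y(\zeta)\oplus\bE(\zeta)\qquad\hbox{for all }\zeta\in\Xi.
\end{equation}
Assume that it holds and let $\zeta\neq0$ be real. For each $g\in\bG$ there are unique vectors $h\in\bH_+$ and $\Lambda g\in\bD$ with
\begin{equation}\label{eq:reflection}
g+\Lambda g+h\in Y(\zeta).
\end{equation}
We call $\Lambda=\Lambda(\zeta):\bG\to\bD$ the \emph{evanescent reflection operator}. It is invertible: \eqref{eq:ukl} at $-\zeta$ says that $Y(\zeta)$ is also a complement of $\bH_+\oplus\bG$.

\begin{theo}\label{thm:main}
Under Assumptions~\ref{ass:cm}, problem~\eqref{eq:bvp} has a strictly dissipative symmetrizer of some order if and only if it satisfies~\eqref{eq:ukl} and, for each real $\zeta\ne0$,
\begin{equation}\tag{E}\label{eq:E}
\hbox{some conserved form at $\zeta$ is negative definite on }\{g+\Lambda(\zeta)g:\ g\in\bG\}.
\end{equation}
\end{theo}

\begin{proof}
Let $T$ be the boundary symbol of a strictly dissipative symmetrizer. By Lemma~\ref{lem:signs}(1) and continuity, $T(\zeta)\ge0$ on $\bE(\zeta)$ for all $\zeta\in\Xi$. Together with~\eqref{eq:good} and Assumption~\ref{ass:cm}(2) this gives~\eqref{eq:ukl}. For real $\zeta$ and $g\ne0$ we deduce from~\eqref{eq:orth} and~\eqref{eq:reflection} that
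\[
T[g+\Lambda g]=T[g+\Lambda g+h]-T[h]<0.
\]

Conversely, \eqref{eq:ukl} contains condition (i) of Theorem~\ref{thm:general}. Let $\zeta\ne0$ be real and let $T$ be as in~\eqref{eq:E}. The vectors $h_++h_-+e\in Y(\zeta)$ with $h_-=0$ are exactly those in~\eqref{eq:reflection}, so $T[e]<0$ for each nonzero one. By compactness of the unit sphere of $Y(\zeta)$, the form $T[e]+\eps|h_+|^2-\eps^{-1}|h_-|^2$ is negative definite on $Y(\zeta)$ for small $\eps$. Hence the form $T_\eps$ from Lemma~\ref{lem:kreiss} satisfies condition (ii).
\end{proof}

Away from crossings of nonreal eigenvalues, \eqref{eq:E} is a Lyapunov inequality with a structural constraint.

\begin{cor}\label{cor:lyap}
Assume~\eqref{eq:ukl}. Let the nonreal eigenvalues $\xi_1,\bar\xi_1,\dots,\xi_N,\bar\xi_N$ of $G(\zeta)$, where $\Im\xi_j>0$, remain semisimple and of constant multiplicity in a real neighborhood of $\zeta$. Write $\Lambda$ as a matrix with respect to bases of eigenvectors, grouped according to $j$. Then~\eqref{eq:E} holds at $\zeta$ if and only if
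\begin{equation}\label{eq:lyap}
H\Lambda+\Lambda^*H^*<0\qquad\hbox{for some complex matrix }H=\diag(H_1,\dots,H_N).
\end{equation}
\end{cor}

\begin{proof}
Let $f$ and $g$ be the coordinates in $\bD$ and $\bG$. By~\eqref{eq:orth}, each conserved form restricts on $\bD\oplus\bG$ to $2\Re(Hf\cdot\bar g)$ with $H$ block diagonal. Conversely, the bases extend to smooth families of eigenvectors near $\zeta$, and the eigenvalues remain conjugate because $P$ is real. The same formula, extended by zero on the complementary spectral subspace, then defines a smooth solution of $TG=G^*T$.
\end{proof}

\begin{cor}\label{cor:onepair}
Suppose that, for each real $\zeta\ne0$, the matrix $G(\zeta)$ has at most one eigenvalue in the open upper half-plane, and that this eigenvalue is semisimple. This is always so if $n\le3$. Then~\eqref{eq:ukl} is equivalent to the existence of a strictly dissipative symmetrizer.
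\end{cor}

\begin{proof}
By~\eqref{eq:homog} with $\omega=-1$ the hypothesis also holds for the lower half-plane. It prevents nonreal eigenvalues from splitting. Hence Corollary~\ref{cor:lyap} applies with $N\le1$, and $H=-\Lambda^*$ solves~\eqref{eq:lyap}. A real polynomial of degree at most three has at most one pair of nonreal roots, and these are simple.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Wave equations and gas dynamics}
Corollary~\ref{cor:onepair} applies to all strictly hyperbolic equations of order two or three and to the vector wave equation. It also applies to the Euler equations linearized at a constant state with velocity $U$ and sound speed $c$, provided the normal velocity differs from $0$ and $\pm c$. Indeed, with $k=(\eta,\xi)$, the polynomial $P$ is then a multiple of
\[
(\tau+U\cdot k)^{d}\big((\tau+U\cdot k)^2-c^2\,k\cdot k\big),
\]
and only the quadratic factor can have nonreal roots $\xi$. In all these cases every boundary condition that satisfies~\eqref{eq:ukl} has a strictly dissipative symmetrizer. There is no restriction on $d$ or on the order of $B$, and the coefficients of $B$ may be complex.

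\subsection{The Dirichlet problem}
Condition~\eqref{eq:E} may also hold in the presence of many evanescent waves.

\begin{prop}
For every strictly hyperbolic equation as in Example~\ref{exa:scalar}, the boundary conditions $\partial_x^jw=0$, $0\le j<n_+$, admit a strictly dissipative symmetrizer.
\end{prop}

\begin{proof}
Fix $\zeta\in\Xi$ and write $P=P(\zeta,\cdot)$. The last basis vector $e_n$ is cyclic for $G$, so $f\mapsto f(G)e_n$ identifies $\C[\xi]/(P)$ with $\C^n$. The space $Y$ then consists of the polynomials of degree less than $n-n_+$. A $G$-invariant subspace of dimension $q$ consists of the multiples of a divisor of $P$ of degree $n-q$. Applied to $\bE(\zeta)$, this gives~\eqref{eq:ukl}.

Let now $\zeta$ be real, and let $P_e$ be the monic factor of $P$ that carries the nonreal roots. We may assume that its degree $2N$ is positive. The space $\bH$ consists of the multiples of $P_e$. The invariant space $\bE(\zeta)\oplus\bG$ consists of the multiples of a monic polynomial $r$ of degree $n-n_+-N$ with real roots only. The vectors in~\eqref{eq:reflection} are therefore the products $rf$ with $\deg f<N$.

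As $r$ is invertible modulo $P_e$, we can define a real functional on $\C[\xi]/(P)$ by
\[
\mathcal L(f):=-\int_0^1\big(r^{-2}f\bmod P_e\big)(\xi)\,d\xi.
\]
Set $T[f]:=\mathcal L(f\bar f)$, where $\bar f$ has the conjugate coefficients. Then $TG=G^*T$. Keeping the numbers $\mathcal L(\xi^j)$, $j<n$, fixed while $\zeta$ varies, we see that $T$ is a conserved form. It does not depend on the component in $\bH$, and $T[rf]=-\int_0^1|f|^2$ if $\deg f<N$. This proves~\eqref{eq:E}, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{An equation of fourth order}
The bound $n\le3$ in Corollary~\ref{cor:onepair} is optimal. Let $c>1$ and consider
\[
(\partial_t^2-\Delta)(\partial_t^2-c^2\Delta)w=0\quad\hbox{for }x>0,\qquad w=\partial_x^2w=0\quad\hbox{for }x=0.
\]
The space $\bE(\zeta)$ consists of the Cauchy data of the solutions of $(D_x-\xi_1)(D_x-\xi_2)w=0$, where $\xi_1^2=\tau^2-|\eta|^2$, $\xi_2^2=c^{-2}\tau^2-|\eta|^2$, and $\Im\xi_j\ge0$. For such a solution the boundary conditions yield $(\xi_1+\xi_2)D_xw(0)=0$. If $\xi_1+\xi_2=0$, then $\tau=0$ and so $\xi_1=\xi_2=i|\eta|\ne0$, a contradiction. Hence~\eqref{eq:ukl} holds.

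Now take $\tau=0$ and $|\eta|=1$. Then $G$ is the companion matrix of $(\xi^2+1)^2$, so the kernel and the range of $G^2+1$ coincide. This subspace is totally isotropic for every Hermitian $T$ with $TG=G^*T$. It contains the Cauchy data of $\sinh x$, which lie in $Y$. By Theorem~\ref{thm:general} there is no strictly dissipative symmetrizer.

\subsection{Four coupled Dirac equations}
One might still hope that~\eqref{eq:ukl} yields a dissipative symmetrizer in the nonstrict sense, or a strictly dissipative one for generic boundary conditions. Our last example rules out both. Let $d=2$, let $c_1,\dots,c_4$ be distinct positive numbers, and consider
\begin{equation}\label{eq:dirac}
\left\{
\begin{aligned}
\partial_ta_j+c_j(\partial_xa_j+\partial_{y_1}b_j)&=0,\\
\partial_tb_j+c_j(-\partial_xb_j+\partial_{y_1}a_j)&=0,
\end{aligned}
\right.\qquad j=1,\dots,4.
\end{equation}
This system is real, symmetric, and strictly hyperbolic, with $n_+=4$. The matrix $G$ is block diagonal with blocks
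\[
G_j(\tau,\eta)=\begin{pmatrix}-\tau/c_j&-\eta\\ \eta&\tau/c_j\end{pmatrix}.
\]
We write $a'=(a_1,a_2)^\top$ and $a''=(a_3,a_4)^\top$, and likewise for $b$. At $x=0$ we impose
\begin{equation}\label{eq:diracbc}
a''=Ka',\quad Ja'=b'-K^{-1}b'',\qquad K:=\begin{pmatrix}1&1\\1&2\end{pmatrix},\quad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
These equations define a four-dimensional subspace $Y_0$ of $\C^8$.

\begin{theo}\label{thm:counter}
Let $c_1,\dots,c_4$ be distinct and sufficiently close to $1$. For every four-dimensional subspace $Y$ sufficiently close to $Y_0$, the system~\eqref{eq:dirac} with the boundary condition $u\in Y$ satisfies~\eqref{eq:ukl} but has no dissipative symmetrizer of any order.
\end{theo}

\begin{proof}
\emph{Step 1: uniform stability.} For a single block with speed $1$, the usual energy has the boundary form $|a|^2-|b|^2$. By Lemmas~\ref{lem:signs}(1) and~\ref{lem:kreiss}, its stable subspace is $\{b=s(\zeta)a\}$, where $s$ is continuous on $\Xi$ and positively homogeneous of degree zero. The stable subspace of~\eqref{eq:dirac} is thus given by $b_j=s_ja_j$ with $s_j=s(\tau/c_j,\eta)$. By uniform continuity, $|s_j-s|\le1/8$ on $\Xi$ if all $c_j$ are close to $1$. A vector in $Y_0\cap\bE(\zeta)$ satisfies
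\[
Ja'=\diag(s_1-s,s_2-s)\,a'-K^{-1}\diag(s_3-s,s_4-s)\,Ka'.
\]
Since $\|K\|\,\|K^{-1}\|=(7+3\sqrt5)/2<7$, this forces $a'=0$, and then $a=b=0$. So~\eqref{eq:ukl} holds for $Y_0$. By compactness it holds for all nearby $Y$.

\emph{Step 2: the frequency $(0,1)$.} We claim that a Hermitian matrix $T=\diag(T_1,\dots,T_4)$ vanishes if $TG(0,1)$ is Hermitian and $T\le0$ on $Y_0$. Since $G_j(0,1)=J$, the first condition means that
\[
T_j=\begin{pmatrix}\alpha_j&\beta_j\\ \beta_j&-\alpha_j\end{pmatrix},\qquad\alpha_j,\beta_j\in\R.
\]
Let $\ell_1=(1,0)$, $\ell_2=(0,1)$, $\ell_3=(1,1)$, $\ell_4=(1,2)$, and $\theta=\frac12(1,1,-1,-1)$. The real vectors in $Y_0$ are
\[
a_j=\ell_jw,\qquad b_j=\ell_j(z+\theta_jJw),\qquad w,z\in\R^2.
\]
By assumption,
\[
F(w,z):=\sum_{j=1}^4\big(\alpha_j(a_j^2-b_j^2)+2\beta_ja_jb_j\big)\le0.
\]
Let $w,z$ be independent centered Gaussian vectors with covariances $I$ and $\frac34I$. Then $a_j^2$ and $b_j^2$ both have mean $|\ell_j|^2$, and $a_jb_j$ has mean zero. So $F$ has mean zero, and therefore it vanishes identically.

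Put $S_\alpha:=\sum_j\alpha_j\ell_j^\top\ell_j$, and let $\theta\alpha$ denote the entrywise product. We compare in turn the terms of $F$ that are quadratic in $z$, mixed, and quadratic in $w$. This gives
\[
S_\alpha=0,\qquad S_\beta=S_{\theta\alpha}J,\qquad S_{\theta\beta}J\ \hbox{is antisymmetric}.
\]
The kernel of $\alpha\mapsto S_\alpha$ is spanned by $\nu=(1,-2,-2,1)$, and
\[
S_{\theta\nu}J=\begin{pmatrix}1&0\\0&-2\end{pmatrix}J=\begin{pmatrix}0&-1\\-2&0\end{pmatrix}
\]
is neither symmetric nor antisymmetric. As $S_\beta$ is symmetric, the first two relations yield $\alpha=0$ and $\beta\in\R\nu$. The third then yields $\beta=0$, which proves the claim.

\emph{Step 3: nearby frequencies.} There is $\eps>0$ with the following property: if $\tau$ is real, $0<|\tau|<\eps$, and $Y$ is $\eps$-close to $Y_0$, then the only Hermitian $T$ with $TG(\tau,1)$ Hermitian and $T\le0$ on $Y$ is $T=0$. Indeed, for real $\tau\ne0$ the spectra $\{\pm(\tau^2c_j^{-2}-1)^{1/2}\}$ of the four blocks are disjoint and invariant under conjugation. Each such $T$ is thus block diagonal by~\eqref{eq:orth}. If there were no such $\eps$, a sequence of these matrices of norm one would have a limit point that contradicts Step~2.

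Let now $Q_0,Q_1,T$ be the symbols of a dissipative symmetrizer for such a space $Y$. Then $T(\tau,1)=0$ for $0<|\tau|<\eps$. On $\R^2$ the entries of $T$ are homogeneous polynomials, so $T$ vanishes on $\R^2$. By~\eqref{eq:symbol} we get $Q_0(1,0)=-T(1,0)G(1,0)=0$, which contradicts $\bQ_0>0$.
\end{proof}

\begin{rem}
The proof uses dissipativity only through the inequality $T(\zeta)\le0$ on $Y$ for real $\zeta$. By Plancherel's theorem, the conclusion thus remains true if one merely requires $\int_{\R^2}\bT[V_p(D)\varphi]\,dy\le0$ for all $Y$-valued test functions $\varphi$. Integrating by parts along the boundary is therefore of no help.
\end{rem}

\appendix

\section{Constant multiplicities revisited}\label{app:block}

We prove Lemma~\ref{lem:kreiss} at a real point $\zeta^0=(\tau^0,\eta^0)\ne0$. The first step is a version of the block structure theorem of~\cite{Met00}. The other two follow~\cite{Kre70}, with the forms written as B\'ezoutians.

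\begin{proof}[Proof of Lemma~\ref{lem:kreiss}]
\emph{Step 1: reduction to companion blocks.} Let $\xi^0$ be a real eigenvalue of $G(\zeta^0)$ and put $z=\xi-\xi^0$. Note that $(\eta^0,\xi^0)\neq0$. By Assumption~\ref{ass:cm}(1), near $(\zeta^0,\xi^0)$ the polynomial $P$ is a nonvanishing multiple of $(\lambda(\eta,\xi)-\tau)^\mu$, where $\lambda$ is holomorphic and real for real arguments. The matrix $\xi-G(\lambda(\eta,\xi),\eta)$ has rank $n-\mu$ for real arguments. By analytic continuation of its minors, it has the same rank for nearby complex ones. Its kernel is therefore spanned by the columns of a holomorphic $n\times\mu$ matrix $r(\eta,\xi)$.

By the Weierstrass preparation theorem, $\lambda-\tau$ is a nonvanishing multiple of a polynomial
\[
w(z)=z^k+\sum_{j<k}w_j(\zeta)z^j.
\]
The $w_j$ are holomorphic, real for real $\zeta$, and zero at $\zeta^0$. Moreover $\beta:=\partial_\tau w_0(\zeta^0)\ne0$. Weierstrass division gives $r\equiv\sum_{j<k}r_j(\zeta)z^j$ modulo $w$. Since $(\xi-G(\zeta))r$ is divisible by $\lambda-\tau$, we obtain
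\[
(G(\zeta)-\xi^0)\,r_j=r_{j-1}-w_jr_{k-1},\qquad 0\le j<k,\quad r_{-1}:=0.
\]
At $\zeta^0$ the columns of the $r_j$ form $\mu$ Jordan chains of length $k$ with independent eigenvectors. They are thus a basis of the generalized eigenspace, whose dimension is $k\mu$.

We do this for every real eigenvalue and use a Riesz projector for the nonreal ones. In a basis depending holomorphically on $\zeta$, the matrix $G(\zeta)$ then becomes block diagonal. One block corresponds to $\bD\oplus\bG$. Each of the others has the form $\xi^0+C(\zeta)$, where $Ce_j=e_{j-1}-w_je_{k-1}$ for $0\le j<k$.

\emph{Step 2: the stable subspaces.} At $(\tau^0-i\gamma,\eta^0)$ the eigenvalues of $C$ solve $z^k(1+O(z))=i\beta\gamma$. For small $\gamma>0$, the number $k_+$ of those in the upper half-plane is therefore $k/2$ if $k$ is even, and $(k+\operatorname{sign}\beta)/2$ if $k$ is odd. By hyperbolicity, this number is the same at all $\zeta\in\Xi$ near $\zeta^0$ with $\gamma>0$. The Jordan block $C(\zeta^0)$ has only one invariant subspace of dimension $k_+$, namely the span of $e_0,\dots,e_{k_+-1}$. The stable subspace of $C(\zeta)$ must converge to it as $\zeta\to\zeta^0$.

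Let $\bH_+$ be the sum of these spans over all blocks, and let $\bH_-$ be spanned by the remaining vectors $e_j$. Then $\bE(\zeta)\to\bH_+\oplus\bD$. As the limit exists at every real point, the extension of $\bE$ is continuous. At $(\tau^0+i\gamma,\eta^0)$ the eigenvalues of $C$ are the conjugates of the previous ones, so $k_+$ of them lie in the \emph{lower} half-plane. Together with~\eqref{eq:homog} for $\omega=-1$, this gives $\bE(-\zeta^0)=\Omega_{-1}(\bH_+\oplus\bG)$.

\emph{Step 3: the conserved forms.} We construct $T_\eps$ block by block. On the evanescent block we keep the corresponding diagonal block of the given family $T$. On a companion block we take a real polynomial $q(z)=\sum_{l<k}q_lz^l$ and the B\'ezoutian $R(\zeta)$, defined by
\[
\sum_{i,j<k}R_{ij}\,z^i\tilde z^j=\frac{w(z)q(\tilde z)-w(\tilde z)q(z)}{z-\tilde z}=:b(z,\tilde z).
\]
For real $\zeta$ the matrix $R$ is real and symmetric. So is $RC$, because its generating function $z\,b(z,\tilde z)-w(z)q(\tilde z)$ is symmetric in $z$ and $\tilde z$. The direct sum of all these blocks is thus a conserved form.

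At $\zeta^0$ we have $R_{ij}=q_{i+j-k+1}$, where $q_l:=0$ for $l<0$. Hence $(R\,\partial_\tau C)[e_0]=-\beta q_0$. Our change of basis alters $\partial_\tau G$ by a commutator with $G$, which contributes nothing in~\eqref{eq:sign}. So~\eqref{eq:sign} holds provided $\beta q_0>0$ in each block.

Let $l_0:=2k_+-k+1\in\{0,1,2\}$. Choose $q_l=-1/(l-l_0+1)$ for $l\ge l_0$ and $q_l=\operatorname{sign}\beta$ for $0\le l<l_0$. Then $\beta q_0>0$, since $l_0=0$ only occurs if $\beta<0$. Moreover, $(R_{ij})_{i,j\ge k_+}$ is minus a Hilbert matrix. Consequently
\[
R[v]\le c'|v_+|^2-c''|v_-|^2\qquad\hbox{for some }c',c''>0,
\]
where $v_+$ consists of the first $k_+$ coordinates of $v$ and $v_-$ of the others. Replacing $q_l$ by $\sigma^{l-l_0+1}q_l$ with $\sigma\ge1$ amounts to replacing $v_j$ by $\sigma^{j-k_++1/2}v_j$. The new form is at most $c'\sigma^{-1}|v_+|^2-c''\sigma|v_-|^2$. For large $\sigma$ this gives assertion (2).
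\end{proof}

\section{Two lemmas on positive definite forms}

The first lemma is a standard consequence of convex duality.

\begin{lemma}\label{lem:inertia}
Let $G$ be a square matrix, and let $Q$ be Hermitian with $Q[v]>0$ for every eigenvector $v$ of $G$ with real eigenvalue. Then $Q+\Im(XG)>0$ for some Hermitian $X$.
\end{lemma}

\begin{proof}
Otherwise we can separate the affine space $\{Q+\Im(XG)\}$ from the open cone of positive definite matrices. This yields $\Sigma\ge0$, $\Sigma\ne0$, with $\Tr(\Sigma Q)\le0$ and $\Tr(\Sigma\,\Im(XG))=0$ for all Hermitian $X$. The latter means $G\Sigma=\Sigma G^*$. Write $\Sigma=FF^*$ with $F$ injective. The range of $F$ is $G$-invariant, so $GF=FA$ for some matrix $A$, and $F(A-A^*)F^*=0$. Thus $A$ is Hermitian. After multiplying $F$ on the right by a unitary matrix we may assume that $A$ is diagonal. The columns of $F$ are then eigenvectors of $G$ with real eigenvalues. Hence $\Tr(\Sigma Q)>0$, a contradiction.
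\end{proof}

The second lemma is a weighted matrix version of Quillen's theorem~\cite{Qui68}; see~\cite{CatDAn97} for matrices without weights. The proof, by inversion of an integral operator, is in the spirit of Reznick~\cite{Rez95}.

\begin{lemma}\label{lem:quillen}
If $Q\in\sH$ is positive definite at each point of $\Sp$, then its coefficient matrix of order $p$ is positive definite for all large $p$.
\end{lemma}

\begin{proof}
Let $m=\max_km_k$ and $L_p(\zeta,w):=\diag\big((\zeta\cdot\bar w)^{p-m_k}\big)$. For $F\in\sH$ put
\[
(\mathcal B_pF)(\zeta):=\kappa_p\int_\Sp L_p(\zeta,w)^*F(w)L_p(\zeta,w)\,dw,\qquad \kappa_p^{-1}:=\int_\Sp|\zeta\cdot\bar w|^{2(p-m)}\,dw.
\]
We have $L_p(\zeta,w)=U(w)V_p(\zeta)$, where $(U(w)W)_k=\sum_\alpha\frac{|\alpha|!}{\alpha!}\bar w^\alpha W_{k,\alpha}$. Thus $\mathcal B_pF$ is the symbol of $\kappa_p\int_\Sp U^*FU\,dw$. This matrix is positive definite if $F>0$ on $\Sp$, since $U(\cdot)W$ vanishes identically only for $W=0$.

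Let $\mathscr F\subset\sH$ be the finite-dimensional space of elements of degree at most that of $Q$. On each entry, $\mathcal B_p$ commutes with the action of the unitary group. It therefore acts as a scalar on each space of spherical harmonics of fixed bidegree~\cite[Chapter~12]{Rud80}, and so it maps $\mathscr F$ into itself.

As $p\to\infty$, the probability measures $\kappa_p|\zeta\cdot\bar w|^{2(p-m)}dw$ concentrate on the circle $\{\omega\zeta:|\omega|=1\}$. On this circle $L_m(\zeta,w)^*F(w)L_m(\zeta,w)=F(\zeta)$. Hence $\mathcal B_p$ tends to the identity on $\mathscr F$. For large $p$ we can thus write $Q=\mathcal B_pF_p$, where $F_p\to Q$ uniformly on $\Sp$. Eventually $F_p>0$, and the claim follows.
\end{proof}

\end{document}
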